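\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}

\title[Hessian curvature and prescribed Gauss image]{A short existence proof for Hessian curvature hypersurfaces with prescribed Gauss image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Qu, Wang and Wo proved that over a strictly convex domain there is a strictly convex graph of constant $k$-Hessian curvature whose Gauss image is a given strictly convex domain of the hemisphere. We give a short proof of this theorem and of its versions with variable right-hand side. The dual operator satisfies the same strong concavity inequality as $\log\det$, so the equation can be differentiated twice along any vector field, and no rotations are needed. The obliqueness and all second derivative estimates then follow from one global barrier on the sphere.
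\end{abstract}

\maketitle

\section{Introduction}

Let $1\le k\le n$. For a function $u$ on a domain $\Omega\subset\R^n$, let $M_u=\{X=(x,u(x))\}$ be its graph, $N$ the upward unit normal and $\kappa[M_u]$ the principal curvatures. The Gauss map $N$ takes values in the open upper hemisphere $\Sph^n_+$. Given $\Omega$ and a domain $\tilde\Omega\subset\Sph^n_+$, we look for a convex $u$ and a constant $c>0$ with
\begin{equation}\label{const}
\sigma_k(\kappa[M_u])=c\quad\text{in }\Omega,\qquad N(M_u)=\tilde\Omega,
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric function. We call a domain in $\R^n$ or $\Sph^n_+$ \emph{strictly convex} if it is convex and relatively compact there, and its boundary is smooth with positive principal curvatures. We call $u$ \emph{strictly convex} if $u\in C^2(\ol\Omega)$ and $D^2u>0$ on $\ol\Omega$. Smooth always means smooth up to the boundary.

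Prescribing the Gauss image amounts to prescribing $Du(\Omega)$, which is the second boundary condition. For the Monge--Amp\`ere equation, globally smooth solutions were obtained by Delano\"e \cite{D} in the plane, and by Caffarelli \cite{C} and Urbas \cite{U97} in all dimensions. Urbas went on to treat classes of Hessian and curvature equations \cite{U01,U02}, and Brendle and Warren \cite{BW} treated minimal Lagrangian graphs. Problem \eqref{const} was solved for all $k$ by Huang, Qu, Wang and Wo \cite{HQWW}, who later carried their method over to a curvature flow \cite{HQWW2}. Their main theorem is the following.

\begin{theorem}\label{t1}
Let $\Omega\subset\R^n$ and $\tilde\Omega\subset\Sph^n_+$ be strictly convex domains. Then \eqref{const} has a solution $(u,c)$ with $u$ smooth and strictly convex and $c>0$. Among strictly convex solutions, $c$ is unique and $u$ is unique up to an additive constant.
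\end{theorem}

We also reprove the other two theorems of \cite{HQWW}. In the first, the curvature depends on the support function, and our existence proof needs no monotonicity.

\begin{theorem}\label{t2}
Let $\Omega,\tilde\Omega$ be as above. Let $\psi(z,q)$ be smooth and positive on $\R\times\ol{\tilde\Omega}$, and suppose that, uniformly in $q$,
\begin{equation}\label{limits}
\psi(z,q)\to+\infty\ \text{ as }z\to-\infty,\qquad \psi(z,q)\to0\ \text{ as }z\to+\infty.
\end{equation}
For either choice of $\varepsilon\in\{1,-1\}$ there is a smooth strictly convex $u$ with
\begin{equation}\label{general}
\sigma_k^{1/k}(\kappa[M_u])=\psi(-\varepsilon\langle X,N\rangle,N)\quad\text{in }\Omega,\qquad N(M_u)=\tilde\Omega.
\end{equation}
If $\varepsilon=1$ and $\psi_z<0$, it is the only strictly convex solution.
\end{theorem}

\begin{theorem}\label{t3}
Let $\Omega,\tilde\Omega$ be as above and let $\psi$ be smooth and positive on $\ol{\tilde\Omega}$. There are a smooth strictly convex $u$ and a constant $c>0$ with
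\[
\sigma_k^{1/k}(\kappa[M_u])=c\,\psi(N)\quad\text{in }\Omega,\qquad N(M_u)=\tilde\Omega.
\]
They are unique in the same sense as in Theorem \ref{t1}.
\end{theorem}

\begin{rem}
In \cite{HQWW} it is also assumed that $\psi_z\le0$, which makes pointwise limits in \eqref{limits} uniform by Dini's theorem. The equation is displayed there with $\langle X,N\rangle$, but the dual equation used in the proof is the one for $-\langle X,N\rangle$, that is, $\varepsilon=1$. Theorem \ref{t2} gives existence under both readings. Uniqueness can fail for $\varepsilon=-1$; see Remark \ref{example}.
\end{rem}

Let us explain where the proof becomes shorter. The main difficulty is the double tangential estimate on the boundary. In \cite{HQWW} it is met by constructing, at an extremal boundary point, a vector field induced by rotations of $\R^{n+1}$, and inserting it into a local test function. We use instead that the dual operator is \emph{strongly} concave (Lemma \ref{algebra}). The resulting good term absorbs the third derivatives that arise when the equation is differentiated twice along an arbitrary vector field. We may therefore take a fixed field tangent to the whole boundary, and the estimate takes a few lines. Moreover, we work throughout on the sphere, where the linearized operator has no first order term and the defining function of the Gauss image is a global barrier. Each of the four estimates we need is one application of this barrier. No local barriers and no linearization of the graph equation occur, and Theorems \ref{t1} and \ref{t3} follow directly from the continuity method.

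Several ingredients come from earlier work. The strong concavity inequality is the one defining Gerhardt's class $(K)$ \cite{G}; see also \cite{FL}, and \cite{SS} for operators of this kind in second boundary value problems. For Monge--Amp\`ere type equations, the idea of extending a tangential field and absorbing third derivatives by the concavity of $\log\det$ appears in Jiang--Trudinger--Xiang \cite[Section 4]{JTX}. The division of the boundary estimate into three steps, with a sublinear bound in the oblique direction, is that of Urbas \cite{U97,U01} and is also used in \cite{HQWW}. The obliqueness argument and the continuity method with an unknown constant are adapted from \cite{BW}. The inequality for the logarithm of the trace is the computation of Aubin and Yau \cite{A,Y}. Our contribution is to combine these on the sphere so that they apply for every $k$. Beyond linear elliptic theory and the Leray--Schauder theorem, we quote only the $C^{2,\gamma}$ estimate of Lieberman and Trudinger \cite{LT} for uniformly elliptic problems.

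Section 2 sets up the dual problem and proves the algebraic lemma. Section 3 deduces the theorems from a $C^2$ estimate. Section 4 contains the barrier and the obliqueness, Section 5 the differential inequalities for second derivatives, and Section 6 the proof of the $C^2$ estimate.

\section{Preliminaries}

The letters $C$ and $\theta$ denote large and small positive constants, which may change from line to line.

\subsection{The Legendre transform}
Put $w=\sqrt{1+|y|^2}$. The diffeomorphism $y\mapsto N(y)=(-y,1)/w$ from $\R^n$ to $\Sph^n_+$ takes lines to great circles, and $\tilde\Omega$ corresponds to a strictly convex domain $\Omega^*\subset\R^n$. The condition $N(M_u)=\tilde\Omega$ reads $Du(\Omega)=\Omega^*$. The Legendre transform
\[
u^*(y)=x\cdot y-u(x),\qquad y=Du(x),
\]
is a bijection from the strictly convex $u$ with $Du(\Omega)=\Omega^*$ to the strictly convex $u^*$ with $Du^*(\Omega^*)=\Omega$. It preserves smoothness, and $D^2u^*=(D^2u)^{-1}$.

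Fix $\rho,\rho^*\in C^\infty(\R^n)$ with negative definite Hessians such that $\Omega=\{\rho>0\}$ and $\Omega^*=\{\rho^*>0\}$. (Take one minus the square of the gauge function about an interior point, and smooth it near that point.) For strictly convex $u^*$, the condition $Du^*(\Omega^*)=\Omega$ is equivalent to
\begin{equation}\label{bc}
\rho(Du^*)=0\quad\text{on }\p\Omega^*.
\end{equation}
Indeed, \eqref{bc} makes $Du^*(\Omega^*)$ a bounded open set with boundary in $\p\Omega$, and the only nonempty such set is $\Omega$. The function $\rho(Du^*)$ is then positive in $\Omega^*$, so on $\p\Omega^*$ its gradient $D^2u^*D\rho\neq0$ is a positive multiple of the inner unit normal $\nu^*$. Hence \eqref{bc} is oblique:
\begin{equation}\label{oblique}
D\rho(Du^*)\cdot\nu^*=\frac{D^2u^*(D\rho,D\rho)}{|D^2u^*D\rho|}>0 .
\end{equation}

\subsection{The Gauss map}
We parametrize $M_u$ by its downward normal $p=-N=(y,-1)/w$, which ranges over $\Sigma=-\tilde\Omega$. Functions on $\ol{\Omega^*}$ are identified with functions on $\ol\Sigma$. Let $g$ and $\nabla$ be the metric and connection of the sphere, and $e_1,\dots,e_n$ an orthonormal frame.

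For a function $\varphi(y)$, the $1$-homogeneous extension of $\varphi/w$ from $\Sigma$ is $\Phi(q',-t)=t\varphi(q'/t)$, $t>0$. Restricting $D^2\Phi$ to the tangent spaces of the sphere gives
\begin{equation}\label{hess}
\nabla^2\frac{\varphi}{w}+\frac{\varphi}{w}\,g=\frac1w\,D^2\varphi(dy(\cdot),dy(\cdot)).
\end{equation}
Taking $\varphi=\rho^*$, we see that $h=\rho^*/w$ satisfies
\begin{equation}\label{h}
h>0\ \text{ in }\Sigma,\qquad h=0,\ |\nabla h|\ge\theta\ \text{ on }\p\Sigma,\qquad \nabla^2h\le-\theta g\ \text{ on }\ol\Sigma .
\end{equation}
Taking $\varphi=u^*$, we get the support function $v=u^*/w=-\langle X,N\rangle$, and $D\Phi=(x,u(x))=X$. Thus, with $\Lambda=\nabla^2v+vg$,
\begin{equation}\label{X}
\nabla_iX=\Lambda_{ij}e_j,\qquad \nabla_i\nabla_jX=(\nabla_i\Lambda_{jl})e_l-\Lambda_{ij}\,p .
\end{equation}
The first formula shows that the eigenvalues of $\Lambda$ are the radii $\lambda_i=1/\kappa_i$. The second shows that $\nabla_i\Lambda_{jl}$ is symmetric in all three indices. By \eqref{hess}, the eigenvalues of $\Lambda$ and of $D^2u^*$ are comparable. We regard $\Lambda$ both as a bilinear form and as an endomorphism.

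\subsection{The dual operator}
For positive definite $\Lambda$ put
\[
G(\Lambda)=-\frac1k\log\sigma_k(\Lambda^{-1}),
\]
so that $\sigma_k^{1/k}(\kappa)=e^{-f}$ is equivalent to $G(\Lambda)=f$. Let $G^{ij}$ and $G^{ij,lm}$ be the derivatives of $G$. We always compute at a point where $\Lambda$ is diagonal. Then $(G^{ij})$ is diagonal, and
\[
G^{ii}=\frac{\kappa_i^2}{k\sigma_k}\frac{\p\sigma_k}{\p\kappa_i}>0,\qquad \sum_iG^{ii}\lambda_i=1 .
\]
We write
\[
T=\sum_iG^{ii},\qquad S=\sum_iG^{ii}\lambda_i^2=\frac{(n-k+1)\,\sigma_{k-1}(\kappa)}{k\,\sigma_k(\kappa)} .
\]

\begin{lemma}\label{algebra}
{\rm(a)} For every symmetric matrix $\eta$,
\[
G^{ij,lm}\eta_{ij}\eta_{lm}\le-\sum_{i,j}G^{ii}\frac{\eta_{ij}^2}{\lambda_j}.
\]
{\rm(b)} If $|G(\Lambda)|\le K$, then, with constants depending only on $n,k,K$,
\[
\tr\Lambda\ge\theta,\qquad T\ge\theta,\qquad S\le C(\tr\Lambda)^{1-1/k}\,T,\qquad \max_i\kappa_i\le C(\tr\Lambda)^{k-1}.
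\]
\end{lemma}

\begin{proof}
(a) Let $B=\Lambda^{-1/2}\eta\Lambda^{-1/2}$ and $\Lambda_t=\Lambda^{1/2}e^{tB}\Lambda^{1/2}$. The matrix $\Lambda_t^{-1}$ is conjugate to $e^{-tB}\Lambda^{-1}$. Summing principal minors in an orthonormal eigenbasis of $B$, we find
\[
\sigma_k(\Lambda_t^{-1})=\sum_{|I|=k}a_Ie^{-tb_I},
\]
where $b_I\in\R$ and the $a_I>0$ are principal minors of $\Lambda^{-1}$. Such a sum is log-convex in $t$, so $G(\Lambda_t)$ is concave. At $t=0$ we have $\Lambda_t'=\eta$ and $\Lambda_t''=\eta\Lambda^{-1}\eta$, and (a) is the inequality $\frac{d^2}{dt^2}G(\Lambda_t)\le0$.

(b) Let $\kappa_1\ge\dots\ge\kappa_n$. Since $\kappa_1\cdots\kappa_k\le\sigma_k\le\binom nk\kappa_1\cdots\kappa_k$, the product $\kappa_1\cdots\kappa_k$ lies between $\theta$ and $C$. This gives $\kappa_1\ge\theta$, $\lambda_n\ge\theta$, $\kappa_1\le C\lambda_n^{k-1}$, and
\[
T\ge G^{11}\ge\kappa_1\,\frac{\kappa_1\cdots\kappa_k}{k\sigma_k}\ge\theta\kappa_1 .
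\]
Hence $S\le C\kappa_1^{k-1}\le CT^k$. Also $S\le\lambda_n\sum_iG^{ii}\lambda_i=\lambda_n$. Therefore $S=S^{1/k}S^{1-1/k}\le CT\lambda_n^{1-1/k}$.
\end{proof}

We write $G[u^*]$ for $G(\Lambda)$. By \eqref{hess} and Lemma \ref{algebra}(a), it is a smooth function of $(y,D^2u^*)$ which is elliptic and concave on positive definite $D^2u^*$.

\section{$C^0$ estimates and existence}

Fix $\alpha\in(0,1)$, $x_0\in\Omega$ and $y_0\in\Omega^*$. Function spaces are taken on $\ol{\Omega^*}$ unless another set is indicated. The following estimate is proved in Sections 4--6.

\begin{prop}\label{C2}
Let $u^*\in C^4$ be strictly convex and satisfy \eqref{bc}. Suppose that $f=G[u^*]$ satisfies
\begin{equation}\label{f}
|f|+|\nabla f|\le K,\qquad|\nabla^2f|\le K\tr\Lambda .
\end{equation}
Then $C^{-1}I\le D^2u^*\le CI$. The constant depends only on $n,k,K,\Omega^*$, on $\|\rho\|_{C^3(\ol\Omega)}$, and on positive lower bounds for $-D^2\rho$ in $\Omega$ and for $|D\rho|$ on $\p\Omega$.
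\end{prop}

We use two standard facts.

\smallskip
\noindent\textbf{(H)} \emph{Let $(P^{ij})$ be continuous and positive definite on $\ol{\Omega^*}$, let $b\ge0$ be bounded, and let $B\cdot\nu^*>0$. If $\varphi\in C^2$ satisfies $P^{ij}\varphi_{ij}\ge b\varphi$ in $\Omega^*$, $B\cdot D\varphi\ge0$ on $\p\Omega^*$ and $\max\varphi\ge0$, then $\varphi$ is constant.} This is the strong maximum principle together with Hopf's lemma \cite[Section 3.2]{GT}.

\smallskip
\noindent\textbf{(R)} \emph{Let $F(y,r)$ be smooth, elliptic and concave on positive definite matrices $r$. Let $\varphi\in C^4$ solve $F(y,D^2\varphi)=f$ in $\Omega^*$ and $\rho(D\varphi)=0$ on $\p\Omega^*$. Suppose that
\[
\|\varphi\|_{C^2}+\|f\|_{C^2}\le A,\qquad D^2\varphi\ge A^{-1}I,\qquad D\rho(D\varphi)\cdot\nu^*\ge A^{-1}.
\]
Then $\|\varphi\|_{C^{2,\gamma}}\le C$, where $\gamma\in(0,1)$ and $C$ depend only on $A$, $F$, $\Omega^*$ and bounds for the derivatives of $\rho$. If $f\in C^{j,\alpha}$ with $j\ge1$, then $\varphi\in C^{j+2,\alpha}$, with a corresponding bound.} The first assertion is the usual form of \cite[Theorem 1.1]{LT} (compare the end of \cite[Section 2]{BW}), and the second is linear Schauder theory.

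\smallskip
If $u^*$ is as in Proposition \ref{C2} and $u^*(y_0)=0$, then (R) applies to it with a controlled $A$. Indeed, $Du^*\in\ol\Omega$ bounds $u^*$ in $C^1$. The proposition bounds $D^2u^*$ on both sides, and then \eqref{f} and \eqref{oblique} give the remaining hypotheses. The only zeroth order estimate needed is the next one.

\begin{lemma}\label{C0}
If $u^*$ is strictly convex and satisfies \eqref{bc}, then $|G[u^*]|\le C$ at some point, where $C$ depends only on $n,k,\Omega^*$, $\sup_\Omega|x|$ and $|\p\Omega|/|\Omega|$.
\end{lemma}

\begin{proof}
By the divergence theorem,
\[
\int_{\Omega^*}\Delta u^*\le|\p\Omega^*|\sup_\Omega|x|,\qquad\int_\Omega\Delta u\le|\p\Omega|\sup_{\Omega^*}|y|.
\]
So $D^2u^*\le CI$ at one point and $D^2u^*\ge C^{-1}I$ at another. At these points $G[u^*]\le C$ and $G[u^*]\ge-C$ respectively, and $\Omega^*$ is connected.
\end{proof}

\begin{prop}\label{solve}
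For each $f\in C^{2,\alpha}$ there is exactly one pair $(u^*,a)$, with $u^*$ strictly convex and $a\in\R$, such that
\begin{equation}\label{dual}
G[u^*]=f+a\ \text{ in }\Omega^*,\qquad\rho(Du^*)=0\ \text{ on }\p\Omega^*,\qquad u^*(y_0)=0 .
\end{equation}
Moreover, $\|u^*\|_{C^{4,\alpha}}+|a|$ is bounded in terms of $\|f\|_{C^{2,\alpha}}$ and the domains, and $u^*$ is smooth if $f$ is.
\end{prop}

\begin{proof}
Let $(u_1^*,a_1)$ and $(u_2^*,a_2)$ be solutions with $a_1\ge a_2$, and put $\varphi=u_1^*-u_2^*$. Then $P^{ij}\varphi_{ij}=a_1-a_2\ge0$ for some positive definite $(P^{ij})$. By the concavity of $\rho$,
\begin{equation}\label{diff}
D\rho(Du_2^*)\cdot D\varphi\ge\rho(Du_1^*)-\rho(Du_2^*)=0\quad\text{on }\p\Omega^* .
\end{equation}
So \eqref{oblique} and (H) give $\varphi=0$, and then $a_1=a_2$.

For existence, let $u_0^*=\frac12|y-y_0|^2+x_0\cdot(y-y_0)$. For $0\le t\le1$ consider \eqref{dual} with the data
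\[
f_t=(1-t)G[u_0^*]+tf,\qquad\rho_t(x)=(1-t)\rho^*(x-x_0+y_0)+t\rho(x).
\]
The domains $\{\rho_t>0\}$ are strictly convex, contain a fixed ball about $x_0$ and lie in a fixed bounded set. The constants in Proposition \ref{C2}, Lemma \ref{C0} and (R) are therefore uniform in $t$. Let $J$ be the set of $t$ for which there is a strictly convex solution in $C^{4,\alpha}$. The pair $(u_0^*,0)$ shows that $0\in J$.

By Lemma \ref{C0}, $a$ is bounded. So $f_t+a$ is bounded in $C^{2,\alpha}$, and it satisfies \eqref{f} because $\tr\Lambda\ge\theta$. Proposition \ref{C2} and (R) bound $u^*$ in $C^{4,\alpha}$ and bound $D^2u^*$ from below. Hence $J$ is closed.

The linearization at a solution is
\[
(\varphi,b)\mapsto\big(P^{ij}\varphi_{ij}-b,\ D\rho_t(Du^*)\cdot D\varphi\big),
\]
from $\{\varphi\in C^{4,\alpha}:\varphi(y_0)=0\}\times\R$ to $C^{2,\alpha}\times C^{3,\alpha}(\p\Omega^*)$, with $(P^{ij})$ positive definite. It is injective by (H), since we may assume $b\ge0$. It has index zero, because $\varphi\mapsto(P^{ij}\varphi_{ij},\,D\rho_t\cdot D\varphi-\varphi)$ is an isomorphism on $C^{4,\alpha}$ by \cite[Theorem 6.31]{GT} and Schauder regularity. So it is invertible, and $J$ is open by the implicit function theorem. Thus $1\in J$. Smoothness follows from (R).
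\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t3}]
For Theorem \ref{t3}, apply Proposition \ref{solve} with $f=-\log\psi(N(y))$, put $c=e^{-a}$, and take the Legendre transform. Theorem \ref{t1} is the case $\psi=1$, with $c^k$ in place of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\Psi(y,r)=-\log\psi(\varepsilon r/w,N(y))$. Then \eqref{general} is the equation $G[u^*]=\Psi(y,u^*)$ together with \eqref{bc}. By \eqref{limits}, $\varepsilon\Psi(y,r)\to\pm\infty$ uniformly as $r\to\pm\infty$.

Given $(\varphi,m)\in C^{2,\alpha}\times\R$ and $t\in[0,1]$, let $(u^*,a)$ solve \eqref{dual} with $f=t\Psi(y,\varphi+m)$, and define
\[
\mathcal K_t(\varphi,m)=\big(u^*,\ t(m+\varepsilon a)\big).
\]
By the bound and the uniqueness in Proposition \ref{solve}, this map is compact and continuous in $(\varphi,m,t)$. The map $\mathcal K_0$ is constant. At a fixed point of $\mathcal K_t$,
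\[
G[u^*]=t\Psi(y,u^*+m)+a,\qquad(1-t)m=t\varepsilon a,\qquad\|u^*\|_{C^1}\le C .
\]
At the point given by Lemma \ref{C0} we have $|t\Psi+a|\le C$, and hence
\[
\big|(1-t)m+t^2\varepsilon\Psi(y,u^*+m)\big|\le C .
\]
When $|m|$ is large, $\varepsilon\Psi$ is large and has the sign of $m$, while $(1-t)+t^2\ge\frac34$. So $m$ is bounded, and then so is $a$. Consequently $G[u^*]$ satisfies \eqref{f}, and Proposition \ref{C2} and (R) bound $u^*$ in $C^{3,\alpha}$.

The fixed points of all the $\mathcal K_t$ thus form a bounded set. By the Leray--Schauder theorem \cite[Theorem 11.6]{GT}, $\mathcal K_1$ has a fixed point. There $a=0$, so $u^*+m$ is a solution. It is smooth by repeated use of (R).

Finally, let $\varepsilon=1$ and $\psi_z<0$, so that $\Psi_r>0$. The difference $\varphi$ of two solutions satisfies \eqref{diff} and $P^{ij}\varphi_{ij}=b\varphi$ with $b>0$. If $\max\varphi>0$, then (H) makes $\varphi$ a positive constant, contradicting this equation. By symmetry, $\varphi=0$.
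\end{proof}

\begin{rem}\label{example}
Let $\varepsilon=-1$, $n=k=1$ and $\Omega=\Omega^*=(-1,1)$. Choose a smooth increasing diffeomorphism $\zeta:\R\to(0,\infty)$ with $\zeta(r)=1+\pi^2r$ for $|r|\le\frac1{20}$. Then $\psi=w^{-3}/\zeta(wz+y^2/2)$ satisfies \eqref{limits} and $\psi_z<0$. Here $\kappa=w^{-3}/(u^*)''$ and $wz=-u^*$, so each function $u^*=y^2/2+t\cos\pi y$ with $|t|\le\frac1{20}$ gives a solution of \eqref{general}.
\end{rem}

\section{Strict obliqueness}

From now on $u^*$ is as in Proposition \ref{C2}, and constants depend only on the quantities listed there. We work on $\ol\Sigma$ with the operator
\[
L=G^{ij}\nabla_i\nabla_j .
\]
Regard $\rho$ as a function on $\R^{n+1}$ independent of the last variable, with derivatives evaluated at $X$. Let $\beta$ be the orthogonal projection of $D\rho$ to the tangent space $p^\perp$, and set
\[
H=\rho(X),\qquad\chi=\langle\beta,\nabla h\rangle=\langle D\rho,\nabla h\rangle .
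\]
Since $|p_{n+1}|\ge\theta$ on $\ol\Sigma$, the planes $p^\perp$ are uniformly non-vertical. Hence
\begin{equation}\label{rho}
D^2\rho(\xi,\xi)\le-\theta|\xi|^2\ \text{ for }\xi\perp p,\qquad|\beta|\ge\theta\ \text{ on }\p\Sigma .
\end{equation}
By \eqref{X}, $\nabla H=\Lambda\beta$. Both $H$ and $h$ are positive in $\Sigma$ and vanish on $\p\Sigma$. So on $\p\Sigma$ there is a function $\mu>0$ with
\begin{equation}\label{mu}
\nabla H=\Lambda\beta=\mu\nabla h,\qquad\nabla_\beta H=\Lambda(\beta,\beta)=\mu\chi .
\end{equation}
In particular $\chi>0$ on $\p\Sigma$, that is, $\beta$ points into $\Sigma$. The next lemma is the only barrier argument in the paper.

\begin{lemma}\label{barrier}
Let $\varphi\in C^2(\ol\Sigma)$ satisfy $L\varphi\ge-AT$ for a constant $A\ge0$. Then $\varphi\le\max_{\p\Sigma}\varphi+CA$, and $\nabla_\beta\varphi\le CA\chi$ at every maximum point of $\varphi|_{\p\Sigma}$.
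\end{lemma}

\begin{proof}
By \eqref{h}, $Lh\le-\theta T$, so $L(\varphi-Ah/\theta)\ge0$. Thus $\varphi-Ah/\theta$ attains its maximum over $\ol\Sigma$ at every maximum point of $\varphi|_{\p\Sigma}$. There its derivative in the inward direction $\beta$ is nonpositive.
\end{proof}

Differentiating $G(\Lambda)=f$ gives $G^{ij}\nabla_l\Lambda_{ij}=\nabla_lf$. So by \eqref{X} the vector $LX=\nabla f-p$ is bounded. Now
\[
LH=\sum_iG^{ii}\lambda_i^2\,D^2\rho(e_i,e_i)+\langle D\rho,LX\rangle .
\]
Likewise, $\chi$ is a fixed smooth function of $p$ and $X$, so the chain rule bounds $|L\chi|$ by $C\big(\sum_iG^{ii}(1+\lambda_i)^2+|LX|\big)$. Using \eqref{rho} and $T\ge\theta$, we obtain
\begin{equation}\label{LH}
|LH|+|L\chi|\le C(S+T),\qquad LH\le-\theta S+CT .
\end{equation}

\begin{lemma}\label{obl}
We have $\chi\ge\theta$ on $\p\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{LH}, $L(-\chi-AH)\ge-CT$ for a suitable fixed $A$. At a minimum point of $\chi|_{\p\Sigma}$, Lemma \ref{barrier} and \eqref{mu} give
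\[
-\nabla_\beta\chi\le C(1+\mu)\chi .
\]
On the other hand, along $\beta$ the derivative of $X$ is $\Lambda\beta=\mu\nabla h$, and the derivative of the $\R^{n+1}$-valued function $\nabla h$ is $\nabla_\beta\nabla h-\chi p$. Hence, by \eqref{h} and \eqref{rho},
\[
\nabla_\beta\chi=\mu D^2\rho(\nabla h,\nabla h)+\nabla^2h(\beta,\beta)-\chi\langle D\rho,p\rangle\le-\theta(1+\mu)+C\chi .
\]
The two inequalities give $\theta(1+\mu)\le C(1+\mu)\chi$.
\end{proof}

\section{The derivatives along vector fields}

The next lemma takes the place of the rotations in \cite{HQWW}.

\begin{lemma}\label{fields}
We have
\begin{equation}\label{logtr}
L\log\tr\Lambda\ge-CT .
\end{equation}
For every smooth vector field $\xi$ on $\ol\Sigma$, with $C$ depending also on $\|\xi\|_{C^2}$,
\begin{equation}\label{xixi}
L\big(\Lambda(\xi,\xi)\big)\ge-CT\tr\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
The symmetry of $\nabla\Lambda$ and one commutation of derivatives give $\nabla_i\nabla_j\Lambda_{lm}=\nabla_l\nabla_m\Lambda_{ij}+O(\tr\Lambda)$. Differentiate $G(\Lambda)=f$ twice in the direction of a tangent vector $\xi$. By Lemma \ref{algebra}(a), \eqref{f} and $T\ge\theta$, we get
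\begin{equation}\label{key}
G^{ij}(\nabla_i\nabla_j\Lambda)(\xi,\xi)\ge\sum_{i,j}G^{ii}\frac{(\nabla_\xi\Lambda_{ij})^2}{\lambda_j}-C|\xi|^2\,T\tr\Lambda .
\end{equation}

Sum \eqref{key} over $\xi=e_l$ and keep only the squares with $l=j$. Since $\nabla_j\Lambda_{ij}=\nabla_i\Lambda_{jj}$, the Cauchy--Schwarz inequality gives
\[
L\tr\Lambda+CT\tr\Lambda\ge\sum_{i,j}G^{ii}\frac{(\nabla_i\Lambda_{jj})^2}{\lambda_j}\ge\sum_iG^{ii}\frac{(\nabla_i\tr\Lambda)^2}{\tr\Lambda}.
\]
This is \eqref{logtr}.

For a vector field $\xi$, the product rule and the symmetry of $\nabla\Lambda$ give
\[
L\big(\Lambda(\xi,\xi)\big)=G^{ij}(\nabla_i\nabla_j\Lambda)(\xi,\xi)+4\sum_{i,j}G^{ii}(\nabla_\xi\Lambda_{ij})\nabla_i\xi^j+O(T\tr\Lambda).
\]
Insert \eqref{key} and use $a^2/\lambda_j+4ab\ge-4\lambda_jb^2$ with $a=\nabla_\xi\Lambda_{ij}$ and $b=\nabla_i\xi^j$. This proves \eqref{xixi}.
\end{proof}

\section{$C^2$ estimates}

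We now prove Proposition \ref{C2}. Let $M=\max_{\ol\Sigma}\tr\Lambda$, and recall that $M\ge\theta$.

\subsection{The global estimate}
By \eqref{logtr}, Lemma \ref{barrier} applies to $\log\tr\Lambda$ and gives
\begin{equation}\label{global}
M\le C\max_{\p\Sigma}\tr\Lambda .
\end{equation}

\subsection{The boundary estimate}
Let $\tau$ denote a vector tangent to $\p\Sigma$.

\smallskip
\noindent\textbf{Step 1: mixed directions.} By \eqref{mu},
\begin{equation}\label{mixed}
\Lambda(\tau,\beta)=\mu\langle\tau,\nabla h\rangle=0\quad\text{on }\p\Sigma .
\end{equation}

\noindent\textbf{Step 2: the oblique direction.} By \eqref{LH} and Lemma \ref{algebra}(b), $LH\ge-CM^{1-1/k}T$. Every boundary point is a maximum point of $H|_{\p\Sigma}=0$. So Lemma \ref{barrier} and \eqref{mu} give
\begin{equation}\label{normal}
\Lambda(\beta,\beta)=\nabla_\beta H\le CM^{1-1/k}\quad\text{on }\p\Sigma .
\end{equation}

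\noindent\textbf{Step 3: tangential directions.} Let $E_1,\dots,E_{n+1}$ be the standard basis of $\R^{n+1}$, and let $\xi$ be one of the smooth vector fields
\[
\xi_a=|\nabla h|^2\big(E_a-\langle E_a,p\rangle p\big)-\langle E_a,\nabla h\rangle\nabla h
\]
on $\ol\Sigma$. On $\p\Sigma$, the vector $\xi_a$ is $|\nabla h|^2$ times the orthogonal projection of $E_a$ to the tangent space of $\p\Sigma$.

Consider a point where $\Lambda(\xi,\xi)|_{\p\Sigma}$ is largest. There \eqref{xixi} and Lemma \ref{barrier} give $\nabla_\beta(\Lambda(\xi,\xi))\le CM$, and hence
\begin{equation}\label{upper}
(\nabla_\beta\Lambda)(\xi,\xi)\le CM .
\end{equation}
Differentiate $H=h=0$ twice along a boundary curve with velocity $\xi$. Since $\nabla H=\mu\nabla h$, we obtain $\nabla^2H(\xi,\xi)=\mu\nabla^2h(\xi,\xi)$. By \eqref{X} this reads
\[
D^2\rho(\Lambda\xi,\Lambda\xi)+(\nabla_\beta\Lambda)(\xi,\xi)-\Lambda(\xi,\xi)\langle D\rho,p\rangle=\mu\nabla^2h(\xi,\xi).
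\]
As $\mu=|\Lambda\beta|/|\nabla h|\le CM$, it follows from \eqref{rho} and \eqref{upper} that $|\Lambda\xi|^2\le CM$ at this point. By the choice of the point, $\Lambda(\xi,\xi)\le CM^{1/2}$ on all of $\p\Sigma$. Now $\sum_a\Lambda(\xi_a,\xi_a)$ is $|\nabla h|^4$ times the trace of $\Lambda$ on the tangent space of $\p\Sigma$, and $\Lambda>0$. Therefore
\begin{equation}\label{tangential}
\Lambda(\tau,\tau)\le CM^{1/2}|\tau|^2\quad\text{on }\p\Sigma .
\end{equation}

\noindent\textbf{Conclusion.} At a boundary point, write a unit vector $e\perp p$ as $e=\tau+t\beta$ with $t=\langle e,\nabla h\rangle/\chi$. By Lemma \ref{obl}, $|t|+|\tau|\le C$. So \eqref{mixed}, \eqref{normal} and \eqref{tangential} bound $\Lambda(e,e)$ by $C(M^{1/2}+M^{1-1/k})$, and \eqref{global} gives
\[
M\le C\big(M^{1/2}+M^{1-1/k}\big).
\]
Hence $M\le C$. The last inequality of Lemma \ref{algebra}(b) then bounds $\Lambda$ from below. By \eqref{hess}, $C^{-1}I\le D^2u^*\le CI$. This proves Proposition \ref{C2}, and with it Theorems \ref{t1}--\ref{t3}. \qed

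\end{document}
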